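\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Bounded solutions of planar Schr\"odinger--Newton systems]{Schr\"odinger--Newton systems in dimension two: classification of bounded solutions via a complex Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger--Newton system
\[
-\Delta u+\omega u=\phi f(u)+g(u),\qquad -\Delta\phi=F(u),\qquad x\in\R^2,
\]
with no decay, integrability or sign assumption on $u$. The nonlinearities may have any growth, including the critical exponential one. We prove that if $u$ is bounded and $\phi$ is bounded from above, then only two things can happen. Either $u$ has finite energy and solves a logarithmic Choquard equation, or $u$ decays exponentially away from a straight line and $\phi$ is, up to a bounded error, a negative multiple of the distance from that line. Positive solutions are radial in the first case and symmetric about the line in the second. In particular there are no bounded solutions with one end or with more than two ends. The main tool is a pointwise Pohozaev identity which expresses the stress tensor of any bounded solution through a Beurling transform.
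\end{abstract}

\maketitle

\section{Introduction}
\noindent Consider the system
\begin{equation}\label{S}
\begin{cases}
-\Delta u+\omega u=\phi f(u)+g(u),\\
-\Delta\phi=F(u),
\end{cases}
\qquad x\in\R^2,
\end{equation}
where $\omega>0$ and $F(s)=\int_0^sf$. For $f(s)=s$ and $g=0$ it describes the stationary states of self-gravitating quantum matter in the plane. If $\phi$ is taken to be the logarithmic potential of $F(u)$, then \eqref{S} becomes the Choquard equation
\begin{equation}\label{C}
-\Delta u+\omega u=\frac1{2\pi}\Big(\log\frac1{|x|}\ast F(u)\Big)f(u)+g(u).
\end{equation}
Equation \eqref{C} has been solved for power nonlinearities in \cite{CSV,St,CW,DW,CDZ}, and for a local term of exponential growth in \cite{AF}. Cassani and Tarsi \cite{CT} reached the critical exponential growth inside the convolution; see also \cite{BCT,CDL}. The natural setting, used in \cite{St,CW,CT}, is a space of functions $u\in H^1(\R^2)$ such that
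\begin{equation}\label{weight}
\int_{\R^2}F(u)\log(e+|x|)\,dx<\infty .
\end{equation}

\noindent The system \eqref{S} is local and makes sense without \eqref{weight}. The known passage from \eqref{S} to \eqref{C}, and the known symmetry and uniqueness theorems for \eqref{S}, assume that
\begin{equation}\label{conf}
u\in L^\infty(\R^2)\qquad\text{and}\qquad\phi(x)\to-\infty\ \text{ as }|x|\to\infty;
\end{equation}
see \cite[Theorem 6.1]{CW}, \cite[Section 2]{BCV} and \cite{CDZ}. The second condition prescribes from the outset that matter is confined to a bounded region. Our purpose is to determine what happens when no behavior at infinity is prescribed.

\medskip
\noindent We make the following assumptions:
\begin{itemize}
\item[$(f_1)$] $f:\R\to\R$ is odd, nondecreasing and locally Lipschitz;
\item[$(f_2)$] $f(s)\asymp s^{q-1}$ as $s\to0^+$, for some $q\ge2$;
\item[$(g_1)$] $g\in C^1(\R)$ is odd, $g'(0)=0$, and $g(s)=O(f(s))$ as $s\to0$.
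\end{itemize}
By a \emph{bounded solution} of \eqref{S} we mean a pair $(u,\phi)$ of real $C^2$ functions solving \eqref{S} with
\[
u\not\equiv0,\qquad\sup_{\R^2}|u|<\infty,\qquad\sup_{\R^2}\phi<\infty .
\]
Some comments are in order:
\begin{itemize}
\item Nothing is assumed on the growth of $f$ and $g$ at infinity. All the nonlinearities $f(s)$ of \cite{CT}, extended as odd functions, are admissible. Examples are $F(s)=e^{4\pi s^2}-1$ and $F(s)=|s|^pe^{4\pi s^2}$, $p\ge2$. Supercritical growth is admissible as well.
\item The potential $\phi$ is superharmonic and nonconstant, so it is never bounded from below.
\item If $q=2$ and $u>0$, the upper bound on $\phi$ follows from the boundedness of $u$ (Lemma \ref{auto}). In this case the only hypothesis on the solution is $u\in L^\infty(\R^2)$.
\end{itemize}

\begin{thm}\label{thm1}
Assume $(f_1)$, $(f_2)$, $(g_1)$ and let $(u,\phi)$ be a bounded solution of \eqref{S}. Then there are $C,\kappa>0$ such that exactly one of the following holds.
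\begin{itemize}
\item[(I)] One has $|u|+|\nabla u|\le Ce^{-\kappa|x|}$ and, for some $c\in\R$,
\[
\phi=c+\frac1{2\pi}\log\frac1{|x|}\ast F(u).
\]
\item[(II)] There is $a>0$ such that, after a rotation and a translation,
\begin{equation}\label{strip}
|u|+|\nabla u|\le Ce^{-\kappa|x_1|},\qquad\big|\phi+a|x_1|\big|\le C\qquad\text{in }\R^2 .
\end{equation}
Moreover, uniformly with respect to $x_2$ and $t$,
\begin{gather}
\nabla\phi\to(\mp a,0),\quad\phi(x_1,x_2)-\phi(-x_1,x_2)\to0\quad\text{as }x_1\to\pm\infty,\label{axis}\\
\frac1R\int_{B_R((0,t))}F(u)\,dx\to4a\quad\text{as }R\to\infty.\label{density}
\end{gather}
\end{itemize}
\end{thm}

\noindent In case (I), $u$ belongs to $H^1(\R^2)$ and satisfies \eqref{weight}. It solves \eqref{C} with the kernel $\log(\rho/|x|)$, where the length $\rho$ accounts for the constant $c$. In case (II), $u$ forms an infinite straight filament with a constant mean mass per unit length.

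\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $u>0$. In case {\rm(I)}, $u$ and $\phi$ are radially symmetric and strictly decreasing about a common point. In case {\rm(II)}, they are even in $x_1$, and $\partial_1u<0$, $\partial_1\phi<0$ for $x_1>0$.
\end{thm}

\noindent The gap between the two alternatives gives sharp Liouville type criteria. When $f\in C^1$, we say that a solution is \emph{stable outside a compact set} if the second variation
\[
Q(w,\psi)=\int_{\R^2}|\nabla w|^2+\big(\omega-\phi f'(u)-g'(u)\big)w^2-2f(u)w\psi+|\nabla\psi|^2\,dx
\]
is nonnegative for all $w,\psi\in C^1_c$ supported outside some fixed ball.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm1}, alternative {\rm(I)} is equivalent to each of the following conditions:
\begin{enumerate}
\item $\liminf_{R\to\infty}R^{-1}\int_{B_R}F(u)\,dx=0$;
\item $\phi(x)=o(|x|)$ as $|x|\to\infty$;
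\item $u(x)\to0$ as $|x|\to\infty$;
\item (if $f\in C^1$) the solution is stable outside a compact set.
\end{enumerate}
\end{cor}

\noindent Thus the logarithmic weight in \eqref{weight} is forced by the equation as soon as the mass grows sublinearly. Our last result shows that alternative (II) does occur, and that in general it cannot be improved to one-dimensional symmetry.

\begin{thm}\label{thm3}
Assume $(f_1)$, $(f_2)$ and $g=0$.
\begin{itemize}
\item[(a)] For every $\gamma>0$ there is a bounded solution with $u>0$ and $\max u=\gamma$ which depends only on $x_1$.
\item[(b)] If $f(s)=s$, or if $q>2$, there is a bounded solution with $u>0$ which is periodic and nonconstant in $x_2$.
\end{itemize}
\end{thm}

\begin{Rem}
For $f(s)=s$ and $g=0$, the positive solution satisfying \eqref{conf} is unique up to translation and scaling \cite{CSV,CW}. Hence every solution of the planar Schr\"odinger--Newton system with $0<u\in L^\infty$ is either this ground state or a symmetric straight filament.
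\end{Rem}

\subsection*{Overview}
We refer to \cite{MV} for the physical origin of \eqref{S}, and to \cite{CS} for its one-dimensional ground state. Entire solutions of infinite mass have been studied for several scalar equations in the plane. Eremenko, Gui, Li and Xu \cite{EGLX} classified the solutions of the Liouville equation which are bounded from above, by means of its representation formula. For the plasma equation $-\Delta v=v_+^p$, Bartolucci, Jevnikar, Wei and Wu \cite{BJWW} studied solutions of infinite mass and proved the analogue of item (4) in Corollary \ref{cor}. Theorem \ref{thm1} also recalls the results of Meeks and of Korevaar, Kusner and Solomon \cite{Me,KKS} on embedded constant mean curvature surfaces with at most two ends. Here, however, neither the number nor the shape of the ends is assumed.

The rigidity is due to the long range of the interaction. Indeed, the local equation $-\Delta u+u=u^p$ has, besides Dancer's periodic solutions \cite{Da}, bounded positive solutions in $\R^2$ with many ends \cite{DKPW}. Symmetry results for that equation, such as \cite{GMX}, take decay in one direction as a hypothesis. For \eqref{S} it is a conclusion.

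Our starting point is the conservation of the stress tensor. In complex notation it is a $\bar\partial$-equation for a Hopf differential, a device which goes back to Bethuel, Brezis and H\'elein \cite{BBH}; see also \cite{SS}. We show that for every bounded solution this equation can be integrated in the whole plane, leaving one complex constant. If the constant vanishes, the weak type $(1,1)$ estimate for the Beurling transform bounds the mass by its own square root, and the mass is finite. If it does not, its argument selects a direction, and a cancellation in the real part of the Cauchy kernel confines the solution to a strip.

Two questions are left open. We do not know whether all positive solutions of type (II) are periodic, and we do not treat unbounded solutions.

\medskip
\noindent Section \ref{prelim} collects standard tools and Section \ref{apriori} contains the a priori estimates. The complex Pohozaev identity is established in Section \ref{poho}. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{dich}, Theorem \ref{thm2} in Section \ref{symm} and Theorem \ref{thm3} in Section \ref{exist}.

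\section{Preliminaries}\label{prelim}
\noindent We identify $x=(x_1,x_2)$ with $x_1+ix_2$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$, so that $\Delta=4\partial\bar\partial$. We set $e_1=(1,0)$ and $G(s)=\int_0^sg$. The positive constants $C$ and $\kappa$ may change from line to line. They may depend on the solution, but never on the points or radii involved.

By $(f_1)$, $(f_2)$ and $(g_1)$, for $s$ in a bounded set one has
\begin{equation}\label{nl}
\begin{gathered}
C^{-1}|s|^q\le F(s)\le sf(s)\le CF(s),\qquad|f(s)|\le C|s|,\\
|g(s)|\le K|f(s)|,\qquad|G(s)|\le KF(s)
\end{gathered}
\end{equation}
for some $K\ge0$. The next two facts follow from the Harnack inequality with the interior gradient estimate \cite{GT}, and from comparison with $\varepsilon\log|x-x_0|$, respectively.

\begin{Prop}\label{grad}
If $w\in C^2(B_r(x))$ and $w\ge0$, then
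\[
\sup_{B_{r/2}(x)}|\nabla w|\le C\Big(\frac{w(x)}r+r\sup_{B_r(x)}|\Delta w|\Big)
\]
with an absolute constant $C$.
\end{Prop}

\begin{Prop}\label{PL}
Let $D$ be an open subset of a half-plane. If $w\in C(\overline D)$ is bounded, superharmonic in $D$ and nonnegative on $\partial D$, then $w\ge0$ in $D$.
\end{Prop}

\noindent The Cauchy and Beurling transforms are
\[
\mathcal Cb(x)=\frac1\pi\int_{\R^2}\frac{b(y)}{x-y}\,dy,\qquad
\mathcal Sb(x)=-\frac1\pi\,\mathrm{p.v.}\!\int_{\R^2}\frac{b(y)}{(x-y)^2}\,dy .
\]
We use the following properties; see \cite[Chapter 4]{AIM} and \cite[Chapter 5]{Du}.

\begin{Prop}\label{beur}
Let $b$ be bounded with compact support. Then $\bar\partial\mathcal Cb=b$ and $\partial\mathcal Cb=\mathcal Sb$, hence $\bar\partial\mathcal Sb=\partial b$, in the sense of distributions. The operator $\mathcal S$ is of weak type $(1,1)$, and therefore Kolmogorov's inequality
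\begin{equation}\label{kolm}
\int_E|\mathcal Sb|^{1/2}dx\le C|E|^{1/2}\|b\|_1^{1/2}
\end{equation}
holds for every set $E$ of finite measure, with an absolute constant $C$.
\end{Prop}

\section{A priori estimates}\label{apriori}
\noindent We first justify the last comment made on our assumptions. The proof uses a standard doubling argument, as in \cite{PQS}.

\begin{lem}\label{auto}
Let $q=2$ and let $(u,\phi)$ be a classical solution of \eqref{S} with $0<u\in L^\infty(\R^2)$. Then $\sup\phi<\infty$.
\end{lem}
\begin{proof}
Take $y$ with $\phi(y)\ge\sup F(u)$, and let $x_0$ maximize $(1-|x-y|)^2\phi(x)$ in $\overline{B_1(y)}$. Set $\delta=1-|x_0-y|$ and $\Lambda=\phi(x_0)$. Then $\phi(y)\le\delta^2\Lambda$, and $\phi\le4\Lambda$ in $B_{\delta/2}(x_0)$. Proposition \ref{grad}, applied to $4\Lambda-\phi$, gives $|\nabla\phi|\le C\Lambda/\delta$ in $B_{\delta/4}(x_0)$. Thus $\phi\ge\Lambda/2$ in $B_{\varepsilon\delta}(x_0)$ for an absolute $\varepsilon>0$.

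Since $q=2$, we get $-\Delta u\ge(C^{-1}\Lambda-C)u$ in this ball. As $u>0$, the number $C^{-1}\Lambda-C$ cannot exceed the first Dirichlet eigenvalue $\lambda_1(B_1)/(\varepsilon\delta)^2$. Hence $\phi(y)\le\delta^2\Lambda\le C$.
\end{proof}

\noindent From now until the end of Section \ref{symm}, $(u,\phi)$ is a bounded solution and $K$ is such that \eqref{nl} holds on the range of $u$. Define
\[
\Sigma=\{\phi\ge-K\},\qquad d(x)=\dist(x,\Sigma),\qquad b=\omega u^2-2\phi F(u)-2G(u).
\]
Note that $\phi$ is bounded on $\Sigma$.

\begin{lem}\label{lip}
The closed set $\Sigma$ is not empty, and in $\R^2$ one has
\begin{equation}\label{decay}
|\nabla\phi|\le C,\qquad|u|+|\nabla u|+|b|+|\nabla b|\le Ce^{-\kappa d}.
\end{equation}
\end{lem}
\begin{proof}
Outside $\Sigma$ we have $u(\phi f(u)+g(u))\le(\phi+K)uf(u)\le0$, so that $\Delta u^2\ge2\omega u^2$. If $B_r(x)$ does not meet $\Sigma$, comparison with the radial solution of $\Delta w=2\omega w$ gives
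\[
u^2(x)\le\|u\|_\infty^2/I_0(\sqrt{2\omega}\,r),
\]
where $I_0$ is the modified Bessel function. Thus $\Sigma\ne\emptyset$, because $u\not\equiv0$, and $|u|\le Ce^{-\kappa d}$.

The gradient bound is obtained as in one-phase free boundary problems \cite{AC}. Proposition \ref{grad}, applied to $\sup\phi-\phi$ in the balls $B_4(z)$ with $z\in\Sigma$, gives $|\nabla\phi|\le C$ in $\{d\le2\}$. Let now $r=d(x)>2$. The function $W=-\phi-K$ is positive in $B_r(x)$, and there
\[
\Delta W(y)=F(u(y))\le Ce^{-\kappa(r-|y-x|)} .
\]
Let $P$ solve $-\Delta P=F(u)$ in $B_r(x)$, with $P=0$ on the boundary. The radial solution with right-hand side $Ce^{-\kappa(r-|y-x|)}$ has gradient at most $C\kappa^{-1}e^{-\kappa(r-|y-x|)}$. Hence $0\le P\le C$, uniformly in $r$.

The function $W+P$ is harmonic and positive. Let $y$ be the point with $|y-x|=r-1$ on the segment from $x$ to a nearest point of $\Sigma$. Then $d(y)=1$ and $W(y)\le C$. Harnack's inequality yields
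\[
W(x)\le(W+P)(x)\le2r\,(W+P)(y)\le Cr .
\]
Proposition \ref{grad} in $B_{r/2}(x)$ now gives $|\nabla\phi(x)|\le C(1+re^{-\kappa r/2})\le C$.

It follows that $|\phi|\le C(1+d)$ and $|\Delta u|\le Ce^{-\kappa d}$. The remaining bounds follow from interior gradient estimates and \eqref{nl}.
\end{proof}

\noindent We measure the growth of the mass by
\[
m(r)=\sup_{z\in\R^2}\int_{B_r(z)}F(u)\,dx .
\]

\begin{lem}\label{mass}
For all $r\ge1$ and $z\in\R^2$,
\begin{equation}\label{growth}
m(r)\le Cr,\qquad\int_{B_r(z)}\big(|\nabla u|^2+|b|\big)\,dx\le Cm(r).
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from the divergence theorem and $|\nabla\phi|\le C$. For the second, let $\eta=\exp\big(-\frac12\sqrt\omega\,\dist(x,B_r(z))\big)$ and test the first equation of \eqref{S} with $u\eta^2$, which is allowed by \eqref{decay}. Since $|\nabla\eta|^2\le\frac\omega4\eta^2$,
\begin{multline*}
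\int\big(|\nabla u|^2+\omega u^2+\phi^-uf(u)\big)\eta^2=\int\big(\phi^+uf(u)+ug(u)\big)\eta^2-2\int u\eta\nabla u\cdot\nabla\eta\\
\le C\int F(u)\eta^2+\frac12\int\big(|\nabla u|^2+\omega u^2\big)\eta^2 .
\end{multline*}
By \eqref{nl} we obtain $\int(|\nabla u|^2+|b|)\eta^2\le C\int F(u)\eta^2$. A covering argument gives $m(jr)\le Cj^2m(r)$ for integers $j\ge1$. Therefore, as $r\ge1$,
\[
\int F(u)\eta^2\le\sum_{j\ge0}e^{-\sqrt\omega\,jr}\,m((j+2)r)\le Cm(r).\qedhere
\]
\end{proof}

\section{A complex Pohozaev identity}\label{poho}
\noindent In general $b$ is not integrable. Still, by \eqref{growth} and a dyadic decomposition, for $\rho\ge1$ we have
\[
\int_{|y-x|>\rho}\frac{|b(y)|}{|x-y|^2}\,dy\le\frac C\rho,\qquad
\Big|\mathrm{p.v.}\!\int_{B_\rho(x)}\frac{b(y)}{(x-y)^2}\,dy\Big|\le2\pi\rho\sup_{B_\rho(x)}|\nabla b| .
\]
So $\mathcal Sb$ is a well defined continuous function, and it is the locally uniform limit of $\mathcal S(b\mathbf 1_{B_R})$ as $R\to\infty$. Taking $\rho=\max\{1,d(x)/2\}$ and using \eqref{decay}, we find
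\begin{equation}\label{Sb}
|\mathcal Sb|\le\frac C{1+d}\qquad\text{in }\R^2 .
\end{equation}

\begin{Prop}\label{identity}
There is a constant $A\in\mathbb C$ such that
\[
4(\partial\phi)^2+4(\partial u)^2=A+\mathcal Sb\qquad\text{in }\R^2 .
\]
\end{Prop}
\begin{proof}
Let $T$ denote the left-hand side. By \eqref{S},
\[
\bar\partial T=2\partial\phi\,\Delta\phi+2\partial u\,\Delta u=-2F(u)\partial\phi+2\big(\omega u-\phi f(u)-g(u)\big)\partial u=\partial b .
\]
Proposition \ref{beur} passes to the limit $R\to\infty$ and gives $\bar\partial\mathcal Sb=\partial b$. Thus $T-\mathcal Sb$ is entire. It is bounded by \eqref{decay} and \eqref{Sb}, hence constant.
\end{proof}

\begin{Rem}
For a solution of type {\rm(I)}, comparing the coefficients of $x^{-2}$ at infinity gives the usual Pohozaev identity $(\int F(u))^2=-4\pi\int b$. For a solution depending only on $x_1$, the constant $A$ is the Hamiltonian of the corresponding system of ordinary differential equations.
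\end{Rem}

\noindent A rotation of the coordinates by the angle $\theta$ multiplies $A$ by $e^{2i\theta}$. We may therefore assume that $A=a^2$ with $a\ge0$. Setting $p=2\partial\phi=\partial_1\phi-i\partial_2\phi$, we have
\begin{equation}\label{main}
p^2-a^2=\mathcal Sb-4(\partial u)^2 .
\end{equation}

\begin{lem}\label{weak}
Let $m_*(r)=\sum_{j\ge0}4^{-j}m(2^jr)$. For all $r\ge1$ and $z\in\R^2$,
\[
\int_{B_r(z)}|p^2-a^2|^{1/2}dx\le Cr\,m_*(r)^{1/2}.
\]
\end{lem}
\begin{proof}
Write $b=b_1+b_2$ with $b_1=b\mathbf 1_{B_{2r}(z)}$. By \eqref{kolm}, H\"older's inequality and \eqref{growth},
\[
\int_{B_r(z)}\big(|\mathcal Sb_1|^{1/2}+|\nabla u|\big)\,dx\le Cr\,m(2r)^{1/2}.
\]
In $B_r(z)$ we have $|\mathcal Sb_2|\le C\sum_{j\ge1}(2^jr)^{-2}m(2^{j+1}r)\le Cr^{-2}m_*(r)$. The claim follows from \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{dich}
\noindent The two alternatives are clearly incompatible. We show that (I) holds if $a=0$ and that (II) holds if $a>0$.

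\subsection{The case $a=0$}
Let $\eta$ be a cutoff function supported in $B_{2r}(z)$, equal to $1$ in $B_r(z)$, with $|\nabla\eta|\le2/r$. Then $\int F(u)\eta=\int\nabla\phi\cdot\nabla\eta$, and $|\nabla\phi|=|p^2|^{1/2}$. Lemma \ref{weak} gives
\begin{equation}\label{sqrt}
m(r)\le C\,m_*(2r)^{1/2},\qquad r\ge1 .
\end{equation}
Suppose that $m(r)\le\Lambda r^\alpha$ for all $r\ge1$, with $\alpha\in[0,1]$. Then $m_*(2r)\le4\Lambda r^\alpha$, and \eqref{sqrt} yields
\[
m(r)\le C_0\Lambda^{1/2}r^{\alpha/2},\qquad r\ge1,
\]
with $C_0$ independent of $\Lambda$ and $\alpha$. By \eqref{growth} we may start from $\alpha=1$. Iterating, we obtain $m(r)\le C_0^2$ for all $r$. Hence
\[
0<M:=\int_{\R^2}F(u)\,dx<\infty .
\]

Set
\[
\phi_0(x)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,F(u(y))\,dy .
\]
Since $F(u)\in L^1\cap L^\infty$, the gradient of $\phi_0$ is bounded and tends to zero at infinity. So $\phi-\phi_0$ is harmonic with bounded gradient, hence affine. As $\phi$ is bounded from above and $\phi_0=o(|x|)$, the difference is constant.

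Fix $R$ such that $M_R:=\int_{B_R}F(u)>M/2$. For $|y|\le R$ and $|x|\ge2R$, the logarithm in $\phi_0$ is at most $C-\log|x|$. For every $y$ it is at most $\log(2+|x|)+\log^+(1/|x-y|)$. Therefore
\[
2\pi\phi_0(x)\le-M_R\log|x|+(M-M_R)\log(2+|x|)+C\to-\infty\qquad\text{as }|x|\to\infty .
\]
Thus $\Sigma$ is bounded, and \eqref{decay} gives the exponential decay of $u$ and $\nabla u$. In particular \eqref{weight} holds, and $\phi_0$ differs from $\frac1{2\pi}\log\frac1{|x|}\ast F(u)$ by a constant. This proves (I). We note for later use that, by the exponential decay,
\begin{equation}\label{logas}
\phi+\frac M{2\pi}\log(1+|x|)\in L^\infty(\R^2).
\end{equation}

\subsection{The case $a>0$}
By \eqref{decay}, \eqref{Sb} and \eqref{main}, there is $d_0\ge1$ such that $|p^2-a^2|\le a^2/2$ in $\{d\ge d_0\}$. Since $p$ is continuous, on every connected subset of $\{d\ge d_0\}$ there is a constant sign $\sigma=\pm1$ such that
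\begin{equation}\label{root}
p=\sigma\Big(a+\frac{\mathcal Sb}{2a}\Big)+O(d^{-2}),\qquad\text{in particular}\quad\nabla\phi=\sigma ae_1+O(d^{-1}).
\end{equation}
We bound the horizontal oscillation of $\Sigma$ three times: first sublinearly, then logarithmically, and finally by a constant.

\medskip
\noindent\textbf{Step 1.} \emph{For every $\varepsilon>0$ there is $R$ such that}
\begin{equation}\label{blow}
\big|\phi(x)+a|x_1-z_1|\big|\le\varepsilon|x-z|\qquad\text{if }z\in\Sigma,\ |x-z|\ge R .
\end{equation}
Let $z_n\in\Sigma$ and $R_n\to\infty$, and set $W_n(x)=-\phi(z_n+R_nx)/R_n$. It suffices to prove that a subsequence converges locally uniformly to $a|x_1|$.

The functions $W_n$ are subharmonic and uniformly Lipschitz, with $W_n\ge-C/R_n$ and $W_n(0)\to0$. A subsequence converges locally uniformly to a Lipschitz subharmonic function $W\ge0$ with $W(0)=0$. The measures $\Delta W_n$ have locally bounded masses. So, for $0\le\eta\in C_c^\infty$,
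\[
\int\eta|\nabla(W_n-W)|^2=-\int\eta\,(W_n-W)\,\Delta(W_n-W)-\int(W_n-W)\nabla\eta\cdot\nabla(W_n-W)\to0 .
\]
Since $m_*(r)\le Cr$, Lemma \ref{weak} gives, for every $k\ge1$,
\[
\int_{B_k}\big|(2\partial W_n)^2-a^2\big|^{1/2}dx\le Ck^{3/2}R_n^{-1/2}\to0 .
\]
Hence $\nabla W=\pm ae_1$ almost everywhere. Thus $W$ is a function of $x_1$ alone. It is convex, has slopes $\pm a$, and attains its minimum $0$ at the origin. So $W=a|x_1|$.

\medskip
\noindent\textbf{Step 2.} \emph{For all $z,z'\in\Sigma$,}
\begin{equation}\label{logflat}
|z_1-z_1'|\le C\log(2+|z-z'|).
\end{equation}
Since $\phi\ge-K$ on $\Sigma$, by \eqref{blow} there is $R_0$ such that
\begin{equation}\label{cone}
|z_1-z_1'|\le\tfrac1{10}|z-z'|\qquad\text{if }z,z'\in\Sigma,\ |z-z'|\ge R_0 .
\end{equation}
Let $R_1=\max\{2R_0,4d_0\}$ and, for $z\in\Sigma$, consider the truncated sector
\[
\Gamma(z)=\big\{x:\ x_1-z_1\ge\tfrac12|x-z|,\ \ |x-z|\ge R_1\big\}.
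\]
We claim that $d(x)\ge|x-z|/4$ in $\Gamma(z)$. Let $z'\in\Sigma$. If $|z'-z|<R_0$ or $|z'-z|\ge2|x-z|$, then $|x-z'|\ge|x-z|/2$. Otherwise \eqref{cone} gives $x_1-z_1'\ge(\frac12-\frac15)|x-z|$. This proves the claim.

Therefore \eqref{root} holds in $\Gamma(z)$, and $\sigma=-1$ there because $\phi$ is bounded from above. We integrate along rays from $z$, and use that $|\phi|\le C$ in $B_{R_1}(z)$. This gives
\begin{equation}\label{ray}
\phi(x)=-a(x_1-z_1)+O\big(\log(2+|x-z|)\big),\qquad x\in\Gamma(z).
\end{equation}
For $z,z'\in\Sigma$, the point
\begin{equation}\label{common}
x=z+(3|z-z'|+2R_1)e_1
\end{equation}
belongs to $\Gamma(z)\cap\Gamma(z')$. Subtracting the two versions of \eqref{ray} at this point gives \eqref{logflat}.

\medskip
\noindent\textbf{Step 3.} \emph{The set $\Sigma$ lies in a vertical strip.}

\noindent The logarithmic loss in \eqref{ray} comes from the term $\mathcal Sb$ in \eqref{root}. We remove it by means of the real part of the Cauchy transform,
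\[
h(x)=\frac1\pi\int_{\R^2}b(y)\,\frac{x_1-y_1}{|x-y|^2}\,dy .
\]
The Cauchy transform itself need not converge absolutely, but its real part does, thanks to Step 2. Precisely, we claim that
\begin{equation}\label{conv}
\int_{\R^2}|b(y)|\,\frac{1+|y_1-z_1|}{1+|y-z|^2}\,dy\le C\qquad\text{for all }z\in\Sigma .
\end{equation}
Put $\ell(y)=\log(2+|y-z|)$. Applying \eqref{logflat} to $z$ and to a point of $\Sigma$ nearest to $y$, we get $1+|y_1-z_1|\le d(y)+C\ell(y)$. Fix $\kappa$ as in \eqref{decay}.
\begin{itemize}
\item Where $d\le2\ell/\kappa$, the integrand is at most $C|b|\,\ell\,(1+|y-z|^2)^{-1}$. The integral of this function is uniformly bounded, by \eqref{growth} and a dyadic decomposition.
\item Where $d>2\ell/\kappa$, we have $|b|(d+C\ell)\le Ce^{-\kappa d/2}\le C(2+|y-z|)^{-1}$, which again gives a bounded contribution.
\end{itemize}
This proves \eqref{conv}.

Consequently $h$ is well defined, it is the locally uniform limit of $\operatorname{Re}\mathcal C(b\mathbf 1_{B_R})$, and
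\begin{equation}\label{hb}
|h|\le C\quad\text{in }\{d\le R_1\}.
\end{equation}
Since $b$ is real, Proposition \ref{beur} gives $2\partial h=\mathcal Sb+b$; in particular $h\in C^1$. Define
\[
\Psi^\pm=\phi\pm\Big(ax_1+\frac h{2a}\Big).
\]
By \eqref{root} and \eqref{decay},
\begin{equation}\label{Psi}
|\nabla\Psi^\pm|=|2\partial\Psi^\pm|\le Cd^{-2}\qquad\text{where }\sigma=\mp1 .
\end{equation}
In $\Gamma(z)$ this bound is integrable along the rays from $z$. Together with \eqref{hb}, it gives
\[
|\Psi^+(x)-az_1|\le C\qquad\text{for all }z\in\Sigma,\ x\in\Gamma(z).
\]
Evaluating at the point \eqref{common}, we conclude that $|z_1-z_1'|\le C$ for all $z,z'\in\Sigma$.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

\noindent By Step 3 we have $d\ge|x_1|-C$. Thus $u$, $\nabla u$ and $b$ are $O(e^{-\kappa|x_1|})$. With the Poisson kernel $P_t(s)=\frac t{\pi(t^2+s^2)}$ we can write
\[
h(x)=\int_\R\sgn(x_1-y_1)\,\big(P_{|x_1-y_1|}\ast b(y_1,\cdot)\big)(x_2)\,dy_1 .
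\]
Hence $h$ is bounded in $\R^2$. For fixed $y_1$ one has $\|P_{x_1-y_1}-P_{x_1+y_1}\|_{L^1(\R)}\to0$ as $x_1\to+\infty$. By dominated convergence,
\begin{equation}\label{hodd}
\sup_{x_2}|h(x_1,x_2)+h(-x_1,x_2)|\to0\qquad\text{as }x_1\to+\infty .
\end{equation}
For $L$ large, \eqref{root} holds in the half-planes $\{\pm x_1\ge L\}$, with $\sigma=\mp1$ since $\phi$ is bounded from above. This gives the first limit in \eqref{axis}.

By \eqref{Psi}, $|\nabla\Psi^\pm|\le Cx_1^{-2}$ in these half-planes. So $\Psi^\pm$ has a limit along each horizontal half-line, with error $O(1/|x_1|)$. The same gradient bound shows that the limit does not depend on $x_2$. Thus there are constants $c_\pm$ such that
\[
\phi=-a|x_1|\mp\frac h{2a}+c_\pm+O\Big(\frac1{|x_1|}\Big)\qquad\text{for }\pm x_1\ge L .
\]
A horizontal translation by $\tau$ changes $c_\pm$ into $c_\pm\mp a\tau$, so we can arrange that $c_+=c_-$. Then \eqref{hodd} gives the second limit in \eqref{axis}. As $\phi$ is Lipschitz, \eqref{strip} follows too.

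Finally, let $\chi\in C_c^\infty(\R^2)$ and $\chi_R(x)=\chi\big((x-(0,t))/R\big)$. Since $\|\Delta\chi_R\|_1$ does not depend on $R$ or $t$,
\[
\int F(u)\chi_R=-\int\phi\,\Delta\chi_R=a\int|x_1|\,\Delta\chi_R+O(1)=2aR\int_\R\chi(0,s)\,ds+O(1).
\]
Approximating $\mathbf 1_{B_1}$ from above and from below, we obtain \eqref{density}. The proof of Theorem \ref{thm1} is complete.\qed

\subsection{Proof of Corollary \ref{cor}}
In case (I), conditions (1)--(3) are clear. If $w,\psi$ are supported outside a large ball, then $\phi<0$ and $g'(u)\le\omega/2$ on their supports, whence
\[
Q(w,\psi)\ge\int|\nabla\psi|^2-\frac2\omega f(u)^2\psi^2\,dx .
\]
This is nonnegative by the exponential decay of $u$ and Hardy's inequality $\int|\nabla\psi|^2\ge\frac14\int\psi^2|x|^{-2}(\log|x|)^{-2}$, valid for $\psi$ supported in $\{|x|>1\}$. So (4) holds.

In case (II), conditions (1) and (2) fail by \eqref{density} and \eqref{strip}. If $u\to0$, then \eqref{strip} gives $\int_\R F(u)\,dx_1\to0$ as $|x_2|\to\infty$, against \eqref{density}. So (3) fails. Let $\chi\in C_c^\infty(B_1)$ equal $1$ in $B_{1/2}$, and take
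\[
\psi(x)=\chi\Big(\frac{x-(0,2R)}R\Big),\qquad w=\varepsilon u\psi .
\]
These functions are supported outside $B_R$. Using $f'\ge0$, $uf(u)\ge F(u)$, \eqref{strip} and \eqref{density}, we find for large $R$
\[
Q(w,\psi)\le C\varepsilon^2R-2\varepsilon aR+C .
\]
This is negative if $\varepsilon$ is small and $R$ is large. So (4) fails.\qed

\section{Symmetry of positive solutions}\label{symm}
\noindent We prove Theorem \ref{thm2} by moving planes for cooperative systems \cite{BS}, with compactness under translations as in \cite{BCN}. In case (I) the result is due to \cite{CW,CDZ} for power nonlinearities $F$. In case (II) the solution does not decay in $x_2$, and it is \eqref{axis} that identifies the position where the plane stops.

Let $N(x)=|x|$ in case (I) and $N(x)=|x_1|$ in case (II). For $\lambda\in\R$ set $H_\lambda=\{x_1>\lambda\}$, $x^\lambda=(2\lambda-x_1,x_2)$, $u^\lambda(x)=u(x^\lambda)$, and
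\[
v_\lambda=u^\lambda-u,\qquad\psi_\lambda(x)=\phi(x^\lambda)-\phi(x).
\]
Both functions vanish on $\partial H_\lambda$ and are bounded, by \eqref{logas} or \eqref{strip}. They satisfy
\begin{equation}\label{lin}
-\Delta v_\lambda+(\omega-\phi\alpha-\beta)v_\lambda=f(u^\lambda)\psi_\lambda,\qquad-\Delta\psi_\lambda=F(u^\lambda)-F(u),
\end{equation}
where $\alpha\ge0$ and $\beta$ are the difference quotients of $f$ and $g$ between $u$ and $u^\lambda$. The strong maximum principle and Hopf's lemma give the following alternative:
\begin{itemize}
\item[$(*)$] if $v_\lambda,\psi_\lambda\ge0$ in $H_\lambda$, then either both vanish identically, or both are positive in $H_\lambda$ with positive $x_1$-derivative on $\partial H_\lambda$.
\end{itemize}

\begin{lem}\label{far}
There is $\ell>0$ such that, for every $\lambda\in\R$, if $v_\lambda,\psi_\lambda\ge0$ in $H_\lambda\cap\{N\le\ell\}$, then $v_\lambda,\psi_\lambda\ge0$ in $H_\lambda$.
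\end{lem}
\begin{proof}
Let $D=H_\lambda\cap\{N>\ell\}$ and $V=\sup_Dv_\lambda^-$. Both functions are nonnegative on $\partial D$, and
\[
-\Delta\psi_\lambda\ge-f(u)v_\lambda^-\ge-CVe^{-\kappa N}\quad\text{in }D .
\]
With $k=2$ in case (I) and $k=1$ in case (II), the function
\[
w(x)=\int_\ell^{N(x)}s^{1-k}\int_s^\infty\tau^{k-1}e^{-\kappa\tau}\,d\tau\,ds
\]
solves $-\Delta w=e^{-\kappa N}$ in $\{N>\ell\}$. Moreover $0\le w\le\varepsilon(\ell)$ there, where $\varepsilon(\ell)\to0$ as $\ell\to\infty$. Proposition \ref{PL} gives $\psi_\lambda\ge-CV\varepsilon(\ell)$ in $D$.

At the points of $D$ where $v_\lambda<0$ we have $0<u^\lambda<u\le Ce^{-\kappa\ell}$. So, for $\ell$ large, $\beta\le\omega/2$ and $\phi<0$ at those points, and \eqref{lin} yields
\[
-\Delta v_\lambda+\frac\omega2v_\lambda\ge-C_1V\varepsilon(\ell).
\]
Thus $v_\lambda+2C_1V\varepsilon(\ell)/\omega$ is superharmonic on the part of $D$ where it is negative. Proposition \ref{PL} gives $V\le2C_1V\varepsilon(\ell)/\omega$. The constants do not depend on $\lambda$ or $\ell$. Hence, for $\ell$ large, $V=0$, and then $\psi_\lambda\ge0$.
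\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define
\[
\lambda_0=\inf\{\lambda:\ v_\mu,\psi_\mu\ge0\text{ in }H_\mu\text{ for all }\mu\ge\lambda\}.
\]
Lemma \ref{far} gives $\lambda_0\le\ell$. Also $\lambda_0>-\infty$, since $\psi_\lambda(0)\to-\infty$ as $\lambda\to-\infty$. By continuity, $v_{\lambda_0},\psi_{\lambda_0}\ge0$ in $H_{\lambda_0}$. By Lemma \ref{far} again, there are $\lambda_n\uparrow\lambda_0$ and points $x^n\in H_{\lambda_n}\cap\{N\le\ell\}$ at which $v_{\lambda_n}$ or $\psi_{\lambda_n}$ is negative.

\smallskip
\noindent\emph{Case} (I). Up to a subsequence, $x^n\to\bar x$. If $\bar x\in H_{\lambda_0}$, one of $v_{\lambda_0},\psi_{\lambda_0}$ vanishes at $\bar x$. If $\bar x\in\partial H_{\lambda_0}$, by the mean value theorem one of them has nonpositive $x_1$-derivative at $\bar x$. In both cases $(*)$ shows that $u$ and $\phi$ are symmetric about $\{x_1=\lambda_0\}$.

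Since $\phi\to-\infty$, it cannot be symmetric about a second parallel line. So $(*)$ gives $\partial_1u,\partial_1\phi<0$ in $H_{\lambda_0}$. The same argument applies in every direction, and every line of symmetry so obtained passes through a fixed maximum point of $u$. This proves the claim.

\smallskip
\noindent\emph{Case} (II). By \eqref{axis}, for every $\lambda$,
\begin{equation}\label{lim}
\psi_\lambda(x)\to2a\lambda\quad\text{as }x_1\to+\infty,\text{ uniformly in }x_2 .
\end{equation}
Suppose that $\lambda_0>0$. By \eqref{strip} and elliptic estimates, a subsequence of the translates $(u,\phi)(x_1,x_2+x_2^n)$ converges in $C^2_{loc}$ to a solution $(\bar u,\bar\phi)$ which still satisfies \eqref{strip} and \eqref{lim}. The function $\bar\phi$ is nonconstant and bounded from above, so it is not harmonic. Hence $\bar u\not\equiv0$, and $\bar u>0$ by the strong maximum principle.

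The differences $\bar v_{\lambda_0},\bar\psi_{\lambda_0}$ are nonnegative in $H_{\lambda_0}$, and a subsequence of $(x_1^n,0)$ converges. Arguing as in case (I), we get $\bar\psi_{\lambda_0}\equiv0$. This contradicts \eqref{lim}.

Therefore $\lambda_0\le0$, so that $v_0,\psi_0\ge0$ in $H_0$. Properties \eqref{strip} and \eqref{axis} are invariant under $x_1\mapsto-x_1$, so the opposite inequalities hold too. Thus $u$ and $\phi$ are even in $x_1$. For $\lambda>0$ we have $\psi_\lambda\not\equiv0$ by \eqref{lim}, and $(*)$ gives $\partial_1u,\partial_1\phi<0$ on $\{x_1=\lambda\}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{exist}

\subsection{One-dimensional solutions}
Consider the Cauchy problem
\[
u''=\omega u-\phi f(u),\quad\phi''=-F(u),\quad u(0)=\gamma,\quad\phi(0)=\lambda,\quad u'(0)=\phi'(0)=0 .
\]
Its solution is even, and $\phi$ is strictly decreasing for $t\ge0$. Let $\mathcal A$ be the set of $\lambda$ such that, for some $t>0$, $u>0$ in $[0,t]$ and $u'(t)>0$. Let $\mathcal B$ be the set of $\lambda$ such that, for some $t>0$, $u'<0$ in $(0,t]$ and $u(t)<0$.

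We first observe that $\lambda\in\mathcal A$ whenever, for some $t_0\ge0$, one has $u>0$ in $[0,t_0]$, $u'(t_0)=0$ and $u''(t_0)\ge0$. Indeed, $y=u-u(t_0)$ has zero Cauchy data at $t_0$ and solves
\[
y''=c(t)y+u''(t_0)+(\phi(t_0)-\phi(t))f(u(t_0))
\]
with $c$ locally bounded. The source is positive for $t>t_0$, so $y>0$ just after $t_0$.

In particular $\mathcal A$ contains all $\lambda\le\omega\gamma/f(\gamma)$, and $u''(0)<0$ if $\lambda\notin\mathcal A$. It follows that $\mathcal A$ and $\mathcal B$ are open and disjoint. As $\lambda\to\infty$, the function $u(t/\sqrt\lambda)$ converges in $C^2_{loc}$ to the solution of $U''=-f(U)$, $U(0)=\gamma$, $U'(0)=0$, which decreases and crosses zero. Hence $\mathcal B\ne\emptyset$.

So there is $\lambda\notin\mathcal A\cup\mathcal B$. For this value, $u'<0$ for $t>0$ as long as $u>0$, by the observation above. Moreover $u$ cannot reach zero: a simple zero would give $\lambda\in\mathcal B$, and a double zero would give $u\equiv0$. Thus the solution is global, with $0<u\le\gamma$ and $\phi\le\lambda$. This proves (a).

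\subsection{Periodic solutions}
We minimize on a cylinder and compare energies, as is done for the local equation in \cite{BW}. If $q>2$, we replace $f(s)$ by $f(1)s^{q-1}$ for $s\ge1$, keeping it odd; the solution found will satisfy $u<1$. In both cases we then have $F(s)\asymp sf(s)\asymp|s|^q$ on $\R$.

For $L\ge4$, the Laplacian on $\Omega=\R\times(\R/L\mathbb Z)$ has the fundamental solution
\[
E(x)=\frac{|x_1|}{2L}+E_0(x),\qquad E_0(x)=\frac1{2\pi}\log\big|1-e^{2\pi(-|x_1|+ix_2)/L}\big| .
\]
The function $E_0$ belongs to $L^q(\Omega)$ and has zero mean in $x_2$. Given $M>0$, we minimize
\[
J(u)=\|u\|^2+\int_\Omega(E\ast F(u))F(u)\,dx,\qquad\|u\|^2=\int_\Omega|\nabla u|^2+\omega u^2\,dx,
\]
among $u\in H^1(\Omega)$ with $\int_\Omega F(u)=M$. Let $D(u)\in[0,\infty]$ denote the contribution of $|x_1|/2L$ to $J$, and let $q'=q/(q-1)$. The H\"older and Gagliardo--Nirenberg inequalities give
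\begin{equation}\label{E0}
\|E_0\ast F(u)\|_\infty\le C_L\|u\|_{qq'}^q\le C_LM^{1/q'}\|u\| ,
\end{equation}
and hence
\begin{equation}\label{coer}
J(u)\ge\|u\|^2+D(u)-C_LM^{1+1/q'}\|u\| .
\end{equation}

Take a nonnegative minimizing sequence $u_n$, translated so that each half $\{\pm x_1>0\}$ carries mass $M/2$. Then $M\int|x_1|F(u_n)\le4LD(u_n)$. By \eqref{coer}, $u_n$ is bounded in $H^1$ and $\int|x_1||u_n|^q$ is bounded. So a subsequence converges weakly in $H^1$ and strongly in $L^s(\Omega)$ for all $q\le s<\infty$. The constraint and the term containing $E_0$ pass to the limit, and the other terms are lower semicontinuous.

We obtain a minimizer $u\ge0$. For some multiplier $\lambda$, the pair formed by $u$ and $\phi=\lambda-E\ast F(u)$ solves \eqref{S}. By \eqref{E0},
\begin{equation}\label{up}
\phi\le\lambda+C_LM^{1/q'}\|u\| .
\end{equation}
Thus $-\Delta u\le Cu^{q-1}$. By elliptic regularity and the strong maximum principle, we have a bounded solution with $u>0$, which is $L$-periodic in $x_2$. If $u$ does not depend on $x_2$, then $E_0\ast F(u)=0$, and so
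\begin{equation}\label{oneD}
J(u)\ge\|u\|^2\ge c_1L^{1-2/q}M^{2/q},
\end{equation}
by the Sobolev inequality on $\R$, with $c_1>0$ independent of $L$ and $M$. It remains to choose $L$ and $M$ so that \eqref{oneD} fails. Fix $0\le\eta\in C_c^\infty(B_1)$ with $\|\eta\|_2=1$.

\smallskip
\noindent\emph{The case $f(s)=s$.} Fix $L=4$. For $0<\delta<1$, the test function $\sqrt{2M}\,\delta^{-1}\eta(x/\delta)$ gives
\[
\min J\le CM\delta^{-2}+M^2\Big(\frac{\log\delta}{2\pi}+C\Big).
\]
This is negative if we first take $\delta$ small and then $M$ large, so \eqref{oneD} fails.

\smallskip
\noindent\emph{The case $q>2$.} The test function $t\eta$ with $\int F(t\eta)=M$ gives
\[
\min J\le C_1M^{2/q}+C_LM^2,
\]
with $C_1$ independent of $L$. Fix $L$ such that $c_1L^{1-2/q}>2C_1$. For all small $M$ we have $\min J\le2C_1M^{2/q}$, so \eqref{oneD} fails.

It remains to remove the truncation. By \eqref{coer}, $\|u\|^2+D(u)\le CM^{2/q}$. Testing the equation with $u$, which is allowed since $\int|x_1|F(u)<\infty$, we get
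\[
\lambda\int_\Omega uf(u)\,dx\le\|u\|^2+CD(u)+CM^{1+1/q'}\|u\|\le CM^{2/q}.
\]
Since $\int uf(u)\ge M$, \eqref{up} yields $\phi\le CM^{2/q-1}$. Therefore $U=M^{-1/q}u$ is bounded in $H^1(\Omega)$ and satisfies $-\Delta U\le CU^{q-1}$, uniformly for small $M$. The local maximum principle \cite[Theorem 8.17]{GT} gives $U\le C$. Hence $u\le CM^{1/q}<1$ for $M$ small, and $(u,\phi)$ solves the original system. This completes the proof of Theorem \ref{thm3}.\qed

\end{document}
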